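\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\eqlaw}{\stackrel{\mathcal L}{=}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\title{\bf Limit laws of large P\'olya urns: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Take a balanced, non triangular, two-color P\'olya urn whose eigenvalue ratio $\sigma$ lies in $(1/2,1)$. Its second order asymptotics is governed by a random variable $W^{DT}$ in discrete time and $W^{CT}$ in continuous time. Chauvin, Mailler and Pouyanne showed that these laws are characterized by smoothing systems, that they are determined by their moments, and that $W^{DT}$ has a continuous density and full support.

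We derive each of the three results from a single elementary estimate, and in a stronger form. A finite moment of order $1/\sigma$ is enough for uniqueness, $W^{CT}$ has an exponential moment, and the density of $W^{DT}$ is an entire function. Two corrections follow. The moment theorem, originally stated for all integrable solutions of the systems, holds exactly for those with a finite moment of order $1/\sigma$. The Laplace series of $W^{CT}$, reported to diverge, has a positive radius of convergence.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An urn initially holds $\alpha$ red balls and $\beta$ black balls, with $(\alpha,\beta)\neq(0,0)$. At every step a ball is picked uniformly and returned together with $S$ new ones: $a$ red and $b$ black if it is red, $c$ red and $d$ black otherwise. The replacement matrix
\[
R=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a+b=c+d=S,
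\]
has nonnegative integer entries, and its eigenvalues are $S$ and $m=a-c=d-b$. Throughout, the urn is non triangular and \emph{large}:
\[
bc\neq0,\qquad \frac12<\sigma:=\frac mS<1 .
\]
Write $\bU^{DT}(n)$ for the composition after $n$ drawings, $\bU^{CT}(t)$ for its continuous time version, and $u_2(x,y)=(bx-cy)/S$. The almost sure limits
\[
W^{DT}_{(\alpha,\beta)}=\lim_{n\to\infty}n^{-\sigma}u_2\big(\bU^{DT}(n)\big),
\qquad
W^{CT}_{(\alpha,\beta)}=\lim_{t\to\infty}e^{-mt}u_2\big(\bU^{CT}(t)\big)
\]
go back to Athreya and Karlin \cite{AK}; see also Janson \cite{Jan} and Pouyanne \cite{Pou}. Their laws are tied to the distributional system
\begin{equation}\label{system}
\left\{
\begin{aligned}
X&\eqlaw\sum_{k=1}^{a+1}A_kX^{(k)}+\sum_{k=a+2}^{S+1}A_kY^{(k)}\\
Y&\eqlaw\sum_{k=1}^{c}A_kX^{(k)}+\sum_{k=c+1}^{S+1}A_kY^{(k)},
\end{aligned}
\right.
\end{equation}
in which the copies $X^{(k)}$, $Y^{(k)}$ of $X$, $Y$ and the vector $(A_1,\dots,A_{S+1})$ are all independent. There are two choices of weights:
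\begin{itemize}
\item[(DT)] $A_k=V_k^\sigma$, where $(V_1,\dots,V_{S+1})$ is Dirichlet$(\frac1S,\dots,\frac1S)$ distributed;
\item[(CT)] $A_k=U^m$ for every $k$, where $U$ is uniform on $[0,1]$.
\end{itemize}

The main result of Chauvin, Mailler and Pouyanne \cite{CMP} has three parts.\footnote{Numbering and statements are those of the arXiv version of \cite{CMP} dated May 29, 2013.}
\begin{itemize}
\item[{\bf A.}] \emph{Characterization} (their Theorems 4, 5, 7, 8). The pair $(W_{(1,0)},W_{(0,1)})$ solves the corresponding system. For every admissible pair of means, each system has exactly one square integrable solution.
\item[{\bf B.}] \emph{Density} (their Theorem 6 and Corollary 1). The law of $W^{DT}$ has support $\R$ and a bounded continuous density. The Fourier transforms of $W^{DT}_{(1,0)}$ and $W^{DT}_{(0,1)}$ are $O(|t|^{-\rho})$ for $\rho<\frac{a+1}m$ and $\rho<\frac{d+1}m$ respectively.
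\item[{\bf C.}] \emph{Moments} (their Lemma 7, Theorem 9 and Corollary 2). The laws of $W^{DT}$ and $W^{CT}$, and the solutions of both systems, are determined by their moments. In continuous time, $(\E|X|^p/p!)^{1/p}=O(\log p)$.
\end{itemize}
All three are proved below, starting from the definition of the urn.

Two statements of \cite{CMP} have to be corrected. First, part C is asserted there for every \emph{integrable} solution of \eqref{system}. This is false, because a stable law of index $1/\sigma$ solves the discrete time system (Remark~\ref{rem:stable}). We prove C for every solution with a finite moment of order $1/\sigma$, that is, in every case where its conclusion is true. Second, \cite{CMP} quotes from \cite{CPS} that the Laplace series of $W^{CT}$ has radius of convergence zero. The radius is in fact positive, by Theorem~\ref{th:moments}, and Remark~\ref{rem:radius} confirms this by an unrelated argument.

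Let us recall the existing proofs. In \cite{CMP}, A comes from a contraction in a Wasserstein space; see also Knape and Neininger \cite{KN}. Part B follows Liu's method \cite{Liu}: one shows in turn that the support is $\R$, that the Fourier transform has modulus less than $1$ away from the origin, that it vanishes at infinity, and that it decays like a power. Part C rests on an induction over the moments, an estimate of a multinomial sum, and Carleman's criterion. Mailler \cite{Mai} extends these methods to more colors. Leckey \cite{Lec} adds a bootstrap inspired by Fill and Janson \cite{FJ} and obtains a Schwartz density. Kuba and Sulzbach \cite{KS} use martingale methods, in a more general model, to show that $W^{DT}$ has a bounded density and is subgaussian. This settles C for $W^{DT}$. For $W^{CT}$ it gives only $\|W^{CT}\|_p=O(p^{\sigma+1/2})$, which is too weak for Carleman's criterion.

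More is known for the elephant random walk, a related urn with random replacements. Gu\'erin, Laulin and Raschel \cite{GLR} bound its normalized moments geometrically, and with Simon \cite{GLRS} they find its exact tails. Pemmasani \cite[Lemma D.1]{Pem} shows that its limit density is entire; we have not compared that proof with ours.

The present proofs need no iteration of the system and no induction over moments. Section~\ref{sec:model} constructs the limits, and Section~\ref{sec:decomp} reads the systems off the branching property. For B (Section~\ref{sec:density}), the Fourier transform at $t$ is bounded by splitting the urn once, into about $S|t|^{1/\sigma}$ pieces. The only input on the limit laws is that they have a finite nonzero variance, and the support comes last, as a consequence of analyticity. For A (Section~\ref{sec:smoothing}), one maximum principle handles both systems. For C (Section~\ref{sec:moments}), we run the Azuma--Hoeffding argument \cite{Azu,Hoe}, in the spirit of \cite{KS}, but we do not replace $\cosh x$ by $e^{x^2/2}$. This yields the exponent $1/\sigma$, which is exactly the one that passes to continuous time.

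%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The two-color urn: martingale and asymptotics}\label{sec:model}

This section contains only classical material \cite{AK,Jan,Pou}. We set $\nu=(\alpha+\beta)/S$, so that the urn holds $S(n+\nu)$ balls after $n$ drawings. The index $(\alpha,\beta)$ is dropped when it is fixed, and constants may depend on $R$, $\alpha$ and $\beta$. The Fourier transform of a random variable $Z$ is $\varphi_Z(t)=\E e^{itZ}$.

\subsection{The limit in discrete time}\label{sec:DT}

Let $L_n=u_2(\bU^{DT}(n))$, and let $\mathcal F_n$ be generated by the first $n$ drawings. A red drawing adds $\sigma b$ to $L_n$ and a black one adds $-\sigma c$. When the composition at time $n$ is $(x,y)$, the mean increment is therefore $\sigma(bx-cy)/(x+y)=\sigma L_n/(n+\nu)$. Hence
\[
M_n=\frac{L_n}{\gamma_n},\qquad\text{where}\quad
\gamma_n=\frac{\Gamma(n+\nu+\sigma)}{\Gamma(n+\nu)}\sim n^\sigma,
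\]
is a martingale. For some constant $K$ and all $n\geq1$,
\begin{equation}\label{increments}
|M_n-M_{n-1}|=\frac{|L_n-\E(L_n\mid\mathcal F_{n-1})|}{\gamma_n}
\leq\frac{\sigma(b+c)}{\gamma_n}\leq Kn^{-\sigma}.
\end{equation}
As $2\sigma>1$, the martingale converges almost surely and in $L^2$. Its limit is $W^{DT}$, and
\begin{equation}\label{mean}
\E W^{DT}=M_0=\frac{\Gamma(\nu)}{\Gamma(\nu+\sigma)}\,\frac{b\alpha-c\beta}S .
\end{equation}
Since $bc\neq0$, both colors are present after the first drawing. Thus $M_2=\E(W^{DT}\mid\mathcal F_2)$ is not constant, and
\begin{equation}\label{variance}
0<\Var W^{DT}<\infty .
\end{equation}
Finally, a shift of time does not affect $\lim n^{-\sigma}L_n$. The Markov property then gives, for every $n$:
\begin{equation}\label{restart}
\text{given }\bU^{DT}(n)=(x,y),\text{ the variable }W^{DT}\text{ has the law of }W^{DT}_{(x,y)}.
\end{equation}

\subsection{Passage to continuous time}

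In continuous time, each ball is drawn at rate $1$, independently of the others. Let $n(t)$ be the number of drawings up to time $t$. Then $\bU^{CT}(t)=\bU^{DT}(n(t))$, where the jump chain $\bU^{DT}$ is the discrete time urn. After $n$ drawings the jump rate is $S(n+\nu)$, whatever the colors, so the process $(n(t))_{t\geq0}$ is independent of $\bU^{DT}$. It is a Yule process, and $e^{-St}n(t)$ converges almost surely to a Gamma$(\nu)$ variable $\xi$ (see the Appendix). Writing $e^{-mt}L_{n(t)}=(e^{-St}n(t))^\sigma\,n(t)^{-\sigma}L_{n(t)}$, we get
\begin{equation}\label{connection}
W^{CT}=\xi^\sigma W^{DT},\qquad\text{with $\xi$ and $W^{DT}$ independent.}
\end{equation}
In particular $W^{CT}$ is square integrable, and $\E W^{CT}=(b\alpha-c\beta)/S$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decomposition properties}\label{sec:decomp}

The decomposition and the systems of this section are those of \cite[Section 3]{CMP}. Working in continuous time gives both versions at once. We then apply the decomposition to the density.

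\subsection{Splitting the urn and fixed point equations}

\begin{Th}\label{th:decomp}
Let $N=\alpha+\beta$. Let $\xi_1,\dots,\xi_N,W_1,\dots,W_N$ be independent, where each $\xi_k$ is Gamma$(\frac1S)$ and $W_k$ has the law of $W^{DT}_{(1,0)}$ for $k\leq\alpha$, of $W^{DT}_{(0,1)}$ for $k>\alpha$. Put $V_k=\xi_k/(\xi_1+\dots+\xi_N)$. Then
\begin{equation}\label{decomp}
W^{CT}_{(\alpha,\beta)}\eqlaw\sum_{k=1}^N\xi_k^\sigma W_k,
\qquad
W^{DT}_{(\alpha,\beta)}\eqlaw\sum_{k=1}^NV_k^\sigma W_k .
\end{equation}
Moreover, $(W^{DT}_{(1,0)},W^{DT}_{(0,1)})$ solves system {\rm(DT)} and $(W^{CT}_{(1,0)},W^{CT}_{(0,1)})$ solves system {\rm(CT)}.
\end{Th}

\begin{proof}
In continuous time, the $N$ initial balls generate $N$ independent urns. Let $(\xi_k,W_k)$ be the pair $(\xi,W^{DT})$ of the $k$-th one. Numbers of drawings and compositions add up, so \eqref{connection} gives $\xi=\sum_k\xi_k$ and $\xi^\sigma W^{DT}=W^{CT}=\sum_k\xi_k^\sigma W_k$. This proves \eqref{decomp}.

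The first drawing turns $(1,0)$ into $(a+1,b)$. By \eqref{restart}, $W^{DT}_{(1,0)}\eqlaw W^{DT}_{(a+1,b)}$. In continuous time this drawing occurs at a standard exponential time $\tau$, so $W^{CT}_{(1,0)}\eqlaw U^mW^{CT}_{(a+1,b)}$, where $U=e^{-\tau}$ is uniform and independent of the second factor. Now \eqref{decomp} gives the first equation of each system, the vector $(V_k)$ being Dirichlet distributed (see the Appendix). The second equation is obtained in the same way, since $(0,1)$ turns into $(c,d+1)$.
\end{proof}

\subsection{Densities}\label{sec:density}

\begin{Th}\label{th:density}
For every $(\alpha,\beta)$, there are $\kappa,\delta>0$ such that
\begin{equation}\label{decay}
|\varphi_{W^{DT}}(t)|\leq\kappa\exp\big(-\delta|t|^{1/\sigma}\big),\qquad t\in\R .
\end{equation}
The law of $W^{DT}$ has a density which is bounded on $\R$ and extends to an entire function. Its support is $\R$.
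\end{Th}

\begin{proof}
Let $\psi$ be the larger of the moduli of the Fourier transforms of $W^{DT}_{(1,0)}$ and $W^{DT}_{(0,1)}$. By \eqref{variance} and the expansion $|\varphi_Z(t)|^2=1-t^2\Var Z+o(t^2)$, we have $\psi(t)<1$ for all small $t>0$. The continuous function
\[
g(x)=\max_{1/2\leq r\leq2}\psi(rx^\sigma),\qquad x\geq 0,
\]
is thus at most $1$, and less than $1$ for all small $x>0$. If $\xi_1,\xi_2,\dots$ are independent Gamma$(\frac1S)$ variables, it follows that $\theta:=\E g(\xi_1)<1$.

It suffices to prove \eqref{decay} for large $t>0$. Let $n$ be the first time at which the number of balls $N=\alpha+\beta+nS$ is at least $St^{1/\sigma}$. Put $G=\xi_1+\dots+\xi_N$ and $V_k=\xi_k/G$. Restart the urn at time $n$ by \eqref{restart}, and apply \eqref{decomp} to the $N$ balls then present. Whatever their colors, conditioning on $(V_k)$ gives
\[
|\varphi_{W^{DT}}(t)|\leq\E\prod_{k=1}^N\psi(tV_k^\sigma).
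\]
By the law of large numbers, $G/t^{1/\sigma}\to1$ in probability as $t\to\infty$. So the event $H=\{1/2\leq tG^{-\sigma}\leq2\}$ has probability at least $1/2$ for large $t$. On $H$ we have $\psi(tV_k^\sigma)=\psi(tG^{-\sigma}\xi_k^\sigma)\leq g(\xi_k)$. Since $G$ is independent of the vector $(V_k)$,
\[
\frac12\,|\varphi_{W^{DT}}(t)|
\leq\E\Big[\mathbf 1_H\prod_{k=1}^N\psi(tV_k^\sigma)\Big]
\leq\E\prod_{k=1}^Ng(\xi_k)=\theta^N\leq\theta^{St^{1/\sigma}} .
\]
This is \eqref{decay}.

Fourier inversion now gives the bounded density $f(x)=\frac1{2\pi}\int_\R e^{-itx}\varphi_{W^{DT}}(t)\,dt$. As $1/\sigma>1$, the integral converges locally uniformly for $x\in\mathbb C$, so $f$ is entire. It is not identically zero, hence it vanishes on no interval, and the support is $\R$.
\end{proof}

Bound \eqref{decay} implies $|\varphi_{W^{DT}}(t)|=O(|t|^{-\rho})$ for every $\rho>0$, so B is proved. By \eqref{connection}, $W^{CT}$ also has a density and support $\R$, as first shown in \cite{CPS}.

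%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smoothing transforms}\label{sec:smoothing}

We turn to the characterization A. Existence is supplied by the urn itself. For uniqueness we use a Fourier distance of the kind introduced by Gabetta, Toscani and Wennberg \cite{GTW}, taken at the critical exponent
\[
q=1/\sigma\in(1,2).
\]
Averaging inequalities at this exponent are familiar for a single smoothing equation \cite{DL}. All we need about the weights is that, in both systems, \emph{each $A_k$ has the law of $U^m$}. For (DT) this holds because $V_k$ is Beta$(\frac1S,1)$, which is the law of $U^S$.

\begin{Th}\label{th:unique}
Consider either system, and let $W$ denote the corresponding limit $W^{DT}$ or $W^{CT}$.
\begin{enumerate}
\item[(i)] The means $B=\E X$ and $C=\E Y$ of an integrable solution satisfy $cB+bC=0$.
\item[(ii)] If $cB+bC=0$, there is exactly one solution in law with means $(B,C)$ and with $\E|X|^q+\E|Y|^q<\infty$. It is $(\lambda W_{(1,0)},\lambda W_{(0,1)})$, where $\lambda=B/\E W_{(1,0)}$. In particular, it is square integrable.
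\end{enumerate}
\end{Th}

\begin{proof}
Since $\E A_k=1/(m+1)$, the first equation gives $(m+1)B=(a+1)B+bC$, which is (i). The system is homogeneous, and $(\E W_{(1,0)},\E W_{(0,1)})$ is a nonzero multiple of $(b,-c)$. So Theorem~\ref{th:decomp} provides the solution described in (ii).

Let $(X,Y)$ and $(X',Y')$ be two solutions with the same means and finite moments of order $q$. For $t>0$, put
\[
D(t)=t^{-q}\max\big\{|\varphi_X(t)-\varphi_{X'}(t)|,\ |\varphi_Y(t)-\varphi_{Y'}(t)|\big\}.
\]
This function is continuous and tends to $0$ at infinity. It also tends to $0$ at the origin. Indeed, $|e^{ix}-1-ix|\leq\min(2|x|,x^2)\leq2|x|^q$, so by dominated convergence $\varphi_Z(t)=1+it\,\E Z+o(t^q)$ whenever $\E|Z|^q<\infty$.

Take Fourier transforms in \eqref{system}, conditionally on the weights, and use the inequality $|\prod z_k-\prod z'_k|\leq\sum|z_k-z'_k|$ for numbers in the unit disc. As $mq=S$, this yields
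\[
D(t)\leq\sum_{k=1}^{S+1}\E\big[A_k^q\,D(tA_k)\big]=\int_0^1D(tu^m)\,(S+1)u^S\,du .
\]
If $D$ is not identically zero, it attains a positive maximum at some $t$. The right side is then an average of values that are at most $D(t)$, and strictly smaller for small $u$. This is a contradiction. Hence $D=0$, and the two solutions have the same laws.
\end{proof}

Theorems~\ref{th:decomp} and~\ref{th:unique} together prove A.

\begin{Rem}\label{rem:stable}
The exponent $q$ cannot be lowered. Let $Z$ be symmetric stable, with $\varphi_Z(t)=e^{-|t|^q}$. Since $\sum_kV_k=1$, we have $\prod_k\varphi_Z(tV_k^\sigma)=\varphi_Z(t)$, so $X=Y=Z$ solves (DT). If $\xi$ is an independent Gamma$(\frac1S)$ variable, then $\xi^\sigma Z$ has Fourier transform $(1+|t|^q)^{-1/S}$. The identity
\[
\int_0^1(1+xu^S)^{-(S+1)/S}\,du=(1+x)^{-1/S},\qquad x\geq0,
\]
shows that $X=Y=\xi^\sigma Z$ solves (CT). These solutions are centered, like the zero solution, and their absolute moments are finite exactly for orders less than $q$.

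They are therefore counterexamples to Lemma~7 and Theorem~9 of \cite{CMP} as stated. The proof given there subtracts a multiple of $\E|X|^p$ from both sides of an inequality before this moment is known to be finite. For a single smoothing equation, stable solutions of this kind are well known \cite{DL,AM}.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moments}\label{sec:moments}

The estimate of this section uses only the bound \eqref{increments} on the martingale increments and the identity \eqref{connection}.

\begin{Th}\label{th:moments}
For every $(\alpha,\beta)$, there is $\kappa>0$ such that
\begin{align}
\E e^{s|W^{DT}|}&\leq\kappa\exp\big(\kappa s^{1/\sigma}\big)&&\text{for }s\geq0,\label{expDT}\\
\E e^{s|W^{CT}|}&\leq\kappa\big(1-\kappa s^{1/\sigma}\big)^{-\nu}&&\text{for }0\leq s<\kappa^{-\sigma}.\label{expCT}
\end{align}
\end{Th}

\begin{proof}
If $\E\Delta=0$ and $|\Delta|\leq h$, then $\E e^{\Delta}\leq\cosh h$ by convexity. Apply this conditionally to the successive increments of $\pm sM_n$, using \eqref{increments}. Fatou's lemma and a comparison with an integral give
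\[
\log\E e^{\pm s(W^{DT}-M_0)}
\leq\sum_{n\geq1}\log\cosh(Ksn^{-\sigma})
\leq\int_0^\infty\log\cosh(Ksx^{-\sigma})\,dx
=I\,(Ks)^{1/\sigma},
\]
where $I=\int_0^\infty\log\cosh(y^{-\sigma})\,dy$. Since $\log\cosh z\leq\min(z,z^2)$ for $z\geq0$, the integral $I$ converges at $0$ because $\sigma<1$, and at infinity because $\sigma>1/2$. Now \eqref{expDT} follows from $e^{|z|}\leq e^z+e^{-z}$ and $s\leq1+s^{1/\sigma}$.

By \eqref{connection}, we may condition on $\xi$ and use \eqref{expDT} with $s\xi^\sigma$ in place of $s$:
\[
\E e^{s|W^{CT}|}\leq\kappa\,\E\exp\big(\kappa s^{1/\sigma}\xi\big)=\kappa\big(1-\kappa s^{1/\sigma}\big)^{-\nu}.\qedhere
\]
\end{proof}

\begin{Cor}\label{cor:moments}
Let $Z$ be one of the following:
\begin{enumerate}
\item[(i)] $W^{DT}_{(\alpha,\beta)}$ or $W^{CT}_{(\alpha,\beta)}$, for any initial composition;
\item[(ii)] $X$ or $Y$, where $(X,Y)$ solves {\rm(DT)} or {\rm(CT)} and $\E|X|^{1/\sigma}+\E|Y|^{1/\sigma}<\infty$.
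\end{enumerate}
Then $Z$ has moments of all orders, the sequence $(\E|Z|^p/p!)^{1/p}$ is bounded, and the laws of $Z$ and $|Z|$ are determined by their moments.
\end{Cor}

\begin{proof}
By Theorem~\ref{th:unique}, a variable of type (ii) has the law of a multiple of a variable of type (i). So in all cases Theorem~\ref{th:moments} gives $\E e^{s|Z|}<\infty$ for some $s>0$, whence $\E|Z|^p\leq p!\,s^{-p}\,\E e^{s|Z|}$. A law whose Laplace series has a positive radius of convergence is determined by its moments \cite[Theorem 30.1]{Bil}. This applies to $Z$ and to $|Z|$.
\end{proof}

This proves C, without the factor $\log p$. The hypothesis in (ii) is necessary, since it follows from the conclusion. The last two remarks are not needed for the proofs.

\begin{Rem}
The true orders of magnitude, as $p\to\infty$, are
\[
\|W^{DT}\|_p\asymp p^{1-\sigma},\qquad\|W^{CT}\|_p\asymp p .
\]
For the upper bound in discrete time, use $x^p\leq(p/s)^pe^{sx}$ and \eqref{expDT} with $s=p^\sigma$. For the lower bound, suppose $\alpha\geq1$; otherwise exchange the colors. As long as only red balls are drawn, their proportion is at least $\eta=\min\big(\frac\alpha{\alpha+\beta},\frac aS\big)>0$. So the first $p$ drawings are all red with probability at least $\eta^p$, and
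\[
\|W^{DT}\|_p\geq\|M_p\|_p\geq\eta\,\frac{|L_0+\sigma bp|}{\gamma_p}\sim\eta\sigma b\,p^{1-\sigma}.
\]
The continuous time estimate follows from \eqref{connection} and $\|\xi^\sigma\|_p\asymp p^\sigma$. The radius of convergence of the Laplace series of $W^{CT}$ is thus positive and finite.
\end{Rem}

\begin{Rem}\label{rem:radius}
Since \eqref{expCT} contradicts a published statement, here is a second argument for the positivity of the radius. Let $(X,Y)=(W^{CT}_{(1,0)},W^{CT}_{(0,1)})$ and $w_p=\max(|\E X^p|,|\E Y^p|)/p!$. Taking $p$-th moments in (CT) gives, for $p\geq2$,
\[
(mp-S)\,w_p\leq\sum_{\substack{p_1+\dots+p_{S+1}=p\\ 0\leq p_j<p}}w_{p_1}\cdots w_{p_{S+1}},
\]
and $mp-S\geq1$. By induction, $\sum_{p\geq1}w_pz^p$ is dominated coefficientwise by the power series $T(z)$ defined by $T(0)=0$ and
\[
T=w_1z+(1+T)^{S+1}-1-(S+1)T .
\]
This series converges near $0$ by the implicit function theorem. The elephant random walk behaves in the same way \cite{GLR,GLRS}.
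\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Yule process and Dirichlet distribution}

We record the two textbook facts used above. The Gamma$(\nu)$ law has density $x^{\nu-1}e^{-x}/\Gamma(\nu)$ on $(0,\infty)$.

\paragraph{Yule process.}
\emph{Let $n(t)$ start from $0$ and jump from $n$ to $n+1$ at rate $S(n+\nu)$. Then $e^{-St}n(t)$ converges almost surely to a Gamma$(\nu)$ variable} (see \cite[Chapter III]{AN}). Indeed, $e^{-St}(n(t)+\nu)$ is a nonnegative martingale, so it converges. The forward equations give
\[
\E z^{n(t)}=\big(e^{St}(1-z)+z\big)^{-\nu},\qquad 0\leq z\leq1 .
\]
With $z=\exp(-\lambda e^{-St})$ and $\lambda\geq0$, this tends to $(1+\lambda)^{-\nu}$, the Laplace transform of Gamma$(\nu)$.

\paragraph{Dirichlet distribution.}
\emph{Let $N\geq2$, let $\xi_1,\dots,\xi_N$ be independent Gamma$(\frac1S)$ variables with sum $G$, and put $V_k=\xi_k/G$. Then $(V_1,\dots,V_N)$ is Dirichlet$(\frac1S,\dots,\frac1S)$ distributed and independent of $G$, and each $V_k$ is Beta$(\frac1S,\frac{N-1}S)$.} Indeed, the change of variables $x_k=yv_k$, with $\sum_kv_k=1$, has Jacobian $y^{N-1}$. It turns the joint density of the $\xi_k$ into a constant times
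\[
y^{N/S-1}e^{-y}\prod_{k=1}^Nv_k^{1/S-1}.
\]
The same computation for the two independent Gamma variables $\xi_k$ and $G-\xi_k$ gives the law of $V_k$.

\end{document}
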